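\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage[textwidth=14.5cm,textheight=21cm,
hmarginratio=1:1,vmarginratio=1:1]{geometry}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\diff}{\mathrm{d}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The Beurling--Hedenmalm uncertainty principle]
{The Beurling--Hedenmalm uncertainty principle and the harmonic series}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Hedenmalm's strengthening of Beurling's uncertainty
principle. An integration by parts shows that the relevant Taylor coefficients
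are periodic, and they must then vanish because the harmonic series diverges.
This replaces the continuation to the exterior disk, the removal of
singularities, and the appeal to Liouville's theorem. The same computation
handles a weaker integrability condition, pairs of functions, and higher
dimensions.
\end{abstract}

\maketitle

\section{Introduction}

The Fourier transform of $f\in L^1(\R)$ is normalized here as
\[
\hat f(y):=\int_\R \e^{-2\pi\imag xy}f(x)\,\diff x,\qquad y\in\R.
\]
Hardy \cite{Hardy} found a limit to how fast $f$ and $\hat f$ can decay
together. A theorem of Beurling (\cite{Beu}, p.~372; the proof was published by
H\"ormander \cite{H}) expresses such a limit by a single integral: the
condition
\begin{equation}
\int_\R\int_\R|f(x)\hat f(y)|\,\e^{2\pi|xy|}\,\diff x\,\diff y<+\infty
\label{eq-beurling}
\end{equation}
forces $f=0$ a.e. Bonami, Demange, and Jaming \cite[Appendix]{BDJ} gave a
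simplified proof, based on the Phragm\'en--Lindel\"of principle. Hedenmalm
\cite{Hed} then obtained a stronger theorem by a shorter argument. It concerns
the correlation of a function $f\in L^2(\R)$ with its dilates,
\begin{equation}
F(\lambda):=\int_\R\bar f(x)f(\lambda x)\,\diff x,\qquad
\lambda\in\R^\times:=\R\setminus\{0\}.
\label{eq-F}
\end{equation}
Throughout, $\D$ is the open unit disk and $\diff A$ is area measure. We say
that $F$ \emph{extends holomorphically} to an open set $U\subset\C$ if some
holomorphic function on $U$, again called $F$, agrees with \eqref{eq-F} on
$U\cap\R^\times$. Powers of $1+\lambda^2$ are taken with the principal branch.

\begin{thm}[{Hedenmalm \cite[Theorem 1.1]{Hed}}]
Let $f\in L^2(\R)$. Assume that $F$ extends holomorphically to an open set
containing $\bar\D\setminus\{\pm\imag\}$, and that
\begin{equation}
\int_\D|F(\lambda)|^2\,|1+\lambda^2|\,\diff A(\lambda)<+\infty.
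\label{eq-area}
\end{equation}
Then

{\rm(a)} there is a constant $c_0\ge0$ with
$F(\lambda)\equiv c_0(1+\lambda^2)^{-1/2}$, and

{\rm(b)} when this constant is $0$, we have $F\equiv0$ and $f=0$ a.e.
\label{thm-1}
\end{thm}

Beurling's theorem is deduced in \cite{Hed} as follows. Under
\eqref{eq-beurling} we have $\hat f\in L^1(\R)$, so $f$ is bounded and lies in
$L^2(\R)$. By Fourier inversion,
\[
F(\lambda)=\int_\R\int_\R\bar f(x)\hat f(y)\,\e^{2\pi\imag\lambda xy}\,
\diff x\,\diff y,
\]
and the right-hand side is holomorphic and bounded for $|\im\lambda|<1$. So
Theorem \ref{thm-1} applies, and $c_0=0$ because $(1+\lambda^2)^{-1/2}$ is
unbounded in $\D$.

The aim of this note is a simpler proof of Theorem \ref{thm-1}. We take from
\cite{Hed} the function $\Phi(\lambda)=(1+\lambda^2)^{1/2}F(\lambda)$ and its
symmetry under $\lambda\mapsto1/\lambda$, which we derive again in Section
\ref{sec-lines}. From there, Hedenmalm continues $\Phi$ to
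$\C\setminus\{\pm\imag\}$, transfers \eqref{eq-area} to the exterior disk,
removes the two singularities by a theorem on square integrable holomorphic
functions, and applies Liouville's theorem. Gao's generalization \cite{Gao}
also continues such a function to $\C\setminus\{\pm\imag\}$ and examines its
singularities. We need none of these steps, and make no estimate near
$\pm\imag$. We use only the Taylor series $\Phi(\lambda)=\sum_n a_n\lambda^n$
at the origin. One integration by parts gives
\[
a_{n+2}=-a_n\quad(n\ge1),\qquad\text{while \eqref{eq-area} says that}\qquad
\sum_{n\ge0}\frac{|a_n|^2}{n+1}<+\infty.
\]
As the harmonic series diverges, only $a_0$ can be nonzero.

The recurrence needs less than \eqref{eq-area}. We therefore get the following
statement as a by-product, in which the weight vanishes along the entire unit
circle.

\begin{thm}
In Theorem \ref{thm-1}, replace \eqref{eq-area} by the weaker condition
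\begin{equation}
\int_\D|F(\lambda)|^2\,|1+\lambda^2|\,(1-|\lambda|^2)\,\diff A(\lambda)
<+\infty.
\label{eq-area2}
\end{equation}
Then $F(\lambda)\equiv(a+b\lambda+\bar a\lambda^2)(1+\lambda^2)^{-3/2}$ for
some $a\in\C$ and $b\in\R$.
\label{thm-2}
\end{thm}

Formulas of this type are obtained in \cite{Gao} from a pointwise bound of the
form $O((1-|\im\lambda|)^{-N})$.

\begin{rem}
The devices we use are classical, and only their application to Theorem
\ref{thm-1} appears to be new. Integrating a trigonometric series term by term
to reach a piecewise affine function is the method of Riemann and Cantor (see
\cite[Chapter IX]{Z}; Ash \cite{Ash} has a variant with a single integration).
A recurrence is played against the harmonic series in the usual proof that
$z-1$ is cyclic in the Dirichlet space (see \cite[Lecture 1]{R}). In the
background is another theorem of Beurling \cite{Beu2} (see also \cite{BLM}): a
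compact subset of the circle with logarithmic capacity $0$ supports no nonzero
distribution $S$ with $\sum_n|\hat S(n)|^2/(1+|n|)<+\infty$. None of these
results is used below.
\end{rem}

\begin{rem}
The Gaussian $f(x)=\e^{-\pi x^2}$ has $\Phi\equiv1$, whereas
$f(x)=x\,\e^{-\pi x^2}$ has
\[
2\pi\,\Phi(\lambda)=\frac{\lambda}{1+\lambda^2}
=\lambda-\lambda^3+\lambda^5-\cdots.
\]
So nonzero solutions of the recurrence do occur. The second example satisfies
\eqref{eq-area2}, and it violates \eqref{eq-area} precisely because the
harmonic series diverges. It also shows that the weight in \eqref{eq-area}
cannot be replaced by $|1+\lambda^2|^{1+\varepsilon}$ for any $\varepsilon>0$.
\end{rem}

\section{A family of line integrals}
\label{sec-lines}

For $f\in L^2(\R)$ and $\lambda\in\R^\times$, the number
\[
\Phi(\lambda):=(1+\lambda^2)^{1/2}F(\lambda)
=\int_{\{y=\lambda x\}}\bar f(x)f(y)\,\diff s
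\]
is an integral with respect to arc length along the line of slope $\lambda$.
Interchanging $x$ and $y$ inverts the slope and conjugates the integrand, so
\begin{equation}
\Phi(\lambda)=\overline{\Phi(1/\lambda)},\qquad\lambda\in\R^\times.
\label{eq-symm}
\end{equation}

Assume now that $F$ extends holomorphically to a neighborhood of
$\bar\D\setminus\{\pm\imag\}$. Then so does $\Phi$, since $\re(1+\lambda^2)>0$
on that set. The difference $\Phi(\lambda)-\overline{\Phi(1/\bar\lambda)}$ is
holomorphic near each of the two open semicircles joining $\imag$ to $-\imag$,
and by \eqref{eq-symm} it vanishes on real intervals around their midpoints
$\pm1$. By the identity theorem it vanishes on both semicircles, where
$1/\bar\lambda=\lambda$. That is,
\begin{equation}
\im\Phi(\e^{\imag t})=0,\qquad
t\in I:=(-\tfrac\pi2,\tfrac\pi2)\cup(\tfrac\pi2,\tfrac{3\pi}2).
\label{eq-real}
\end{equation}

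\section{The proofs of the theorems for one function}
\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{thm-1}]
Write $\Phi(\lambda)=\sum_{n\ge0}a_n\lambda^n$ in $\D$. By Parseval's identity
in polar coordinates, \eqref{eq-area} reads
\begin{equation}
\pi\sum_{n\ge0}\frac{|a_n|^2}{n+1}=\int_\D|\Phi|^2\,\diff A<+\infty.
\label{eq-parseval}
\end{equation}
In particular $\sum_{n\ge1}|a_n/n|^2<+\infty$. Hence, as $r\to1^-$, the
functions
\[
u_r(t):=\re\sum_{n\ge1}\frac{a_n}{n}\,r^n\e^{\imag nt}
\]
converge in $L^2(I)$ to a function $u$ with
\begin{equation}
\int_I u(t)\,\e^{-\imag nt}\,\diff t=\frac{\pi a_n}{n},\qquad n\ge1.
\label{eq-coeff}
\end{equation}
By \eqref{eq-real}, the derivatives $u_r'(t)=\im a_0-\im\Phi(r\e^{\imag t})$
tend to the constant $\kappa:=\im a_0$, locally uniformly on $I$. So on each of
the two intervals of $I$, the limit $u$ is (a.e.) an affine function of slope
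$\kappa$.

For $n\ge1$, the function $\varphi(t):=\e^{-\imag nt}+\e^{-\imag(n+2)t}$
vanishes at the endpoints of both intervals, and its integral over $I$ is $0$.
Using \eqref{eq-coeff} and integrating by parts, we get
\begin{equation}
-\imag\pi\,(a_n+a_{n+2})=\int_I u\,\varphi'\,\diff t
=-\kappa\int_I\varphi\,\diff t=0.
\label{eq-rec}
\end{equation}
Thus $|a_n|=|a_{n+2}|=|a_{n+4}|=\cdots$, and \eqref{eq-parseval} forces
$a_n=0$ for every $n\ge1$.

So $\Phi$ is constant in $\D$, and by continuity its value is
\[
c_0:=\Phi(1)=\sqrt2\int_\R|f(x)|^2\,\diff x\ge0.
\]
By \eqref{eq-symm} it has this value on the rest of $\R^\times$ too. Both (a)
and (b) follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2}]
The integral in \eqref{eq-area2} equals
$\pi\sum_{n\ge0}|a_n|^2/((n+1)(n+2))$. So we still have
$\sum_{n\ge1}|a_n/n|^2<+\infty$, which is the only bound that went into
\eqref{eq-rec}. That identity says that $(1+\lambda^2)\Phi(\lambda)$ coincides
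in $\D$, and hence near $\lambda=1$, with a polynomial $p$ of degree at most
$2$. By \eqref{eq-symm}, $p(\lambda)=\lambda^2\overline{p(1/\lambda)}$ for real
$\lambda$ near $1$, so $p(\lambda)=a+b\lambda+\bar a\lambda^2$ with $b$ real.
Another use of \eqref{eq-symm} carries the formula
$\Phi(\lambda)=p(\lambda)/(1+\lambda^2)$ to real $\lambda$ with $|\lambda|>1$.
\end{proof}

\section{An extension to two functions in higher dimensions}

Let $d\ge1$. To a pair $f,g\in L^2(\R^d)$ we associate
\[
F_1(\lambda):=\int_{\R^d}\bar f(x)g(\lambda x)\,\diff x,\qquad
F_2(\lambda):=\int_{\R^d}\bar g(x)f(\lambda x)\,\diff x,\qquad
\lambda\in\R^\times.
\]
The next statement combines Theorem 4.1 (the case $d=1$) and Theorem 6.1 (the
case $f=g$) of \cite{Hed}.

\begin{thm}
Let $f,g\in L^2(\R^d)$. Assume that $F_1$ extends holomorphically to an open
set containing $\bar\D\setminus\{\pm\imag\}$, that $F_2$ extends
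holomorphically to $\D$, and that
\[
\int_\D|F_j(\lambda)|^2\,|1+\lambda^2|^d\,\diff A(\lambda)<+\infty,
\qquad j=1,2.
\]
Put $c:=2^{d/2}\int_{\R^d}\bar f g\,\diff x$. Then

{\rm(a)} $F_1(\lambda)\equiv c\,(1+\lambda^2)^{-d/2}$ and
$F_2(\lambda)\equiv\bar c\,(1+\lambda^2)^{-d/2}$, and

{\rm(b)} when $c=0$, both $F_j$ vanish identically; if also $f=g$, then $f=0$
a.e.
\label{thm-3}
\end{thm}

\section{Proof of the extension}

\begin{proof}[Proof of Theorem \ref{thm-3}]
Put $\Phi_j(\lambda):=(1+\lambda^2)^{d/2}F_j(\lambda)$. These are the integrals
of $\bar f(x)g(y)$ and $\bar g(x)f(y)$ over the $d$-plane $y=\lambda x$, so
interchanging $x$ and $y$ gives
\begin{equation}
\Phi_2(\lambda)=\overline{\Phi_1(1/\bar\lambda)},\qquad\lambda\in\R^\times.
\label{eq-symm2}
\end{equation}
Given $0<\theta<\pi/2$, both sides are holomorphic in the two regions
$\{\pm r\e^{\imag t}:\,1-\delta<r<1,\ |t|<\theta\}$ when $\delta>0$ is small
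enough, so they agree there. Consequently, as $r\to1^-$,
\[
\Phi_1(r\e^{\imag t})-\overline{\Phi_2(r\e^{\imag t})}
=\Phi_1(r\e^{\imag t})-\Phi_1(r^{-1}\e^{\imag t})\longrightarrow0
\]
locally uniformly on $I$. This takes the place of \eqref{eq-real}.

Let $a_n$ and $b_n$ be the Taylor coefficients of $\Phi_1$ and $\Phi_2$. By
assumption, $\sum_{n\ge0}(|a_n|^2+|b_n|^2)/(n+1)$ is finite, so the functions
\[
u_r(t):=\frac12\sum_{n\ge1}\frac{r^n}{n}
\bigl(a_n\e^{\imag nt}+\bar b_n\e^{-\imag nt}\bigr)
\]
converge in $L^2(I)$ to a function $u$ which satisfies \eqref{eq-coeff}.
Moreover,
\[
u_r'(t)=\frac{\imag}{2}\Bigl(\Phi_1(r\e^{\imag t})
-\overline{\Phi_2(r\e^{\imag t})}-a_0+\bar b_0\Bigr)
\longrightarrow\kappa:=\frac{\imag}{2}(\bar b_0-a_0)
\]
locally uniformly on $I$. So \eqref{eq-rec} holds as before, and $a_n=0$ for
$n\ge1$. Hence $\Phi_1\equiv\Phi_1(1)=c$ in $\D$ and near $\pm1$. By
\eqref{eq-symm2}, $\Phi_2=\bar c$ on a real interval to the left of $1$, and
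therefore in all of $\D$. Finally, \eqref{eq-symm2} gives the same values for
the remaining $\lambda\in\R^\times$. This proves (a), and (b) follows from (a)
and the definition of $c$.
\end{proof}

\end{document}
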